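\documentclass[english,12pt]{smfart}
\usepackage{amssymb}
\swapnumbers

\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\ac{{\rm ac}}
\def\triv{{\rm triv}}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}

\begin{document}

\title[Wild poles of Igusa's zeta function]{Wild poles of Igusa's
local zeta function and the $K$-oscillation index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11S40, 11L07; Secondary 22E35, 14B05.}
\keywords{Igusa's local zeta function, $p$-adic exponential sums,
bad primes, oscillation index, Shalika germs}

\begin{abstract}
For each prime $p$ we construct a polynomial over $\ZZ$ and a
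rational number which is a pole of one of its Igusa zeta functions
over every finite extension of $\QQ_p$. Over a finite extension of
$\QQ_\ell$ with $\ell\neq p$, this number is not the real part of a
pole for any test function or character. We give an explicit
polynomial whose Poincar\'e series has a pole at the prime $2$ which
occurs at no other prime. We also prove a lower bound for the
$K$-oscillation index proposed by Cluckers for big residue
characteristic, and show that it fails over each $\QQ_p$ for a
suitable polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a nonconstant polynomial over $\QQ$ in $n$ variables and
let $K$ be a $p$-adic field. For a Schwartz-Bruhat function $\varphi$
on $K^n$ and a character $\chi$ of $\cO_K^\times$, put
$$
E_{f,K,\varphi}(y):=\int_{K^n}\varphi(x)\psi(yf(x))\,|dx|,
$$
$$
Z_{f,K,\varphi}(s,\chi):=\int_{K^n}\varphi(x)\chi(\ac f(x))
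|f(x)|^s\,|dx|.
$$
The first integrals include the normalized exponential sums of $f$
modulo $p^m$. Igusa \cite{Ig} proved that the second ones are
rational in $q^{-s}$, and that their poles give the asymptotic
expansion of the first ones. Write $\cP(f,K)$ for the set of real
parts of the poles of the $Z_{f,K,\varphi}(s,\chi)$, with all
$\varphi$ and all $\chi$ taken together.

Much of the work on these poles excludes finitely many residue
characteristics. The monodromy conjecture is usually stated in that
way \cite{DeB}, \cite{Ve}, as are recent results such as those of
Nguyen and Yasuda \cite{NY}. The motivic oscillation index $\alpha_f$
of Cluckers \cite{Cl} is by definition insensitive to any finite set
of primes. On the other hand, the bounds conjectured by Cluckers and
Nguyen \cite{CN} involve every prime, and the monodromy conjecture
makes sense over every $K$.

One embedded resolution of $f=0$ gives a list of candidate poles
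which serves for all $K$ at once. Bad reduction does not enlarge this
list; it only affects the coefficients of the candidates. One is thus
led to ask the following.

\begin{question}\label{qu}
Does each element of $\cP(f,K)$ lie in $\cP(f,L)$ for fields $L$ of
arbitrarily big residue characteristic?
\end{question}

A positive answer would extend to all primes any restriction on the
sets $\cP(f,L)$ that holds for big primes.

\subsection*{}
We show that the answer is negative. A pole can belong to a single
residue characteristic, and no finite extension of the field need
remove it. We call such a pole \emph{wild}. We know of no earlier
example.

\begin{theorem}\label{main}
For each prime $p$ there exist a polynomial $f$ over $\ZZ$ and a
rational number $s_0$ with the following properties.
\begin{enumerate}
\item[(i)] For every finite extension $K$ of $\QQ_p$ there is a
Schwartz-Bruhat function $\varphi$ such that $s_0$ is a pole of
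$Z_{f,K,\varphi}(s,\chi_\triv)$ and such that
$\alpha_{f,K,\varphi}=s_0$.
\item[(ii)] For every prime $\ell\neq p$ and every finite extension
$K$ of $\QQ_\ell$ one has $s_0\notin\cP(f,K)$.
\end{enumerate}
\end{theorem}

The polynomial is explicit but has many variables. If one does not
ask that the pole survive all field extensions, there is a small
example, which already concerns the number of solutions of
$f\equiv0\bmod 2^m$.

\begin{theorem}\label{small}
Let $X$ be a $4\times4$ matrix of variables and write
$\det(\lambda-X)=\lambda^4+c_1(X)\lambda^3+\cdots+c_4(X)$. Consider
the polynomial in $22$ variables
$$
f=z_0t^{29}+z_1c_1(X)+z_2c_2(X)+z_3c_3(X)+z_4\big(c_4(X)-t^4\big).
$$
Then $-123/29$ is a pole of $\int_{\ZZ_2^{22}}|f|^s\,|dx|$. It does
not lie in $\cP(f,K)$ for any $K$ of odd residue characteristic.
\end{theorem}

Both results follow from Theorem \ref{detect}. There we attach to any
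family of monic polynomials in one variable a polynomial $f$ and a
number $s_0$, in such a way that $s_0\in\cP(f,K)$ exactly when some
member of the family is irreducible over $K$. It then suffices to
choose a family in which irreducibility requires wild ramification.

The input from harmonic analysis is classical: the Shalika germ of
the zero orbit is supported exactly on the elliptic elements
\cite{Ho}, \cite{HC}, \cite{Ro}. Langlands \cite{La} used Igusa's
theory to study Shalika germs, and we use that link in the opposite
direction. Replacing a system of polynomials $g_i$ by the single
polynomial $\sum z_ig_i$ is a standard device, see for example
\cite{Mu}.

\subsection*{}
Bad primes can also lose poles. Let $\delta_f(K)$ be the dimension of
the Zariski closure of the set of $K$-rational critical points of
$f$. Cluckers proved a lower bound for $\alpha_f$ in \cite{Cl},
Theorem 5.1, and proposed in Remark 5.2 of that paper the refinement
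$$
\frac{-n+\delta_f(K)}{2}\leq\alpha_{f,K}
$$
for each single $K$ of big residue characteristic. We prove this in
Theorem \ref{lower}. Proposition \ref{fail} shows that it fails over
every $\QQ_p$ for a suitable $f$.

We neither prove nor disprove Igusa's conjecture on exponential sums
or the monodromy conjecture. Section \ref{srev} explains what our
examples say about them, and what they leave open.

\subsection*{Some notation}
By a $p$-adic field we mean a finite extension $K$ of $\QQ_\ell$ for
any prime $\ell$. We write $\cO_K$, $\cM_K$, $\varpi$, $v$ and $q$
for its valuation ring, maximal ideal, a uniformizer, the valuation,
and the size of the residue field. Put $|y|=q^{-v(y)}$ and
$\ac\,y=y\varpi^{-v(y)}$. The additive character $\psi$ is trivial on
$\cO_K$ but not on $\varpi^{-1}\cO_K$. The measure $|dx|$ gives
$\cO_K^n$ volume $1$, and $\varphi_\triv$ is the characteristic
function of $\cO_K^n$.

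As in \cite{Cl}, $\alpha_{f,K,\varphi}$ is the infimum of the real
$\alpha$ such that $E_{f,K,\varphi}(y)=O(|y|^\alpha)$ for
$|y|\to\infty$. The \emph{$K$-oscillation index} $\alpha_{f,K}$ is
the supremum of these numbers over $\varphi$. The number $\alpha_f$
is the limit superior of the $\alpha_{f,K}$ as the residue
characteristic of $K$ goes to infinity. All poles of the functions
$Z_{f,K,\varphi}(s,\chi)$ are called \emph{nontrivial}, except for a
simple pole at $q^{-s}=q$ when $\chi=\chi_\triv$.

\section{Poles and exponential integrals}

We use the following form of Igusa's asymptotic expansion.

\begin{prop}[\cite{Ig}; \cite{DeB}, 1.4.4 and 1.4.5]\label{igusa}
Suppose that $f$ vanishes at each of its critical points in the
support of $\varphi$. Then, for $|y|$ big enough,
$E_{f,K,\varphi}(y)$ is a finite linear combination of functions
\begin{equation}\label{terms}
\chi(\ac\,y)\,|y|^{\lambda}\,v(y)^\beta,
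\end{equation}
with $\lambda\in\CC$ taken modulo $2\pi i/\log q$ and $\beta\geq0$ an
integer. The $\lambda$ which occur with a nonzero coefficient are
exactly the nontrivial poles of the $Z_{f,K,\varphi}(s,\chi)$. Those
which occur with $\chi=\chi_\triv$ are exactly the nontrivial poles
of $Z_{f,K,\varphi}(s,\chi_\triv)$.
\end{prop}

If a finite linear combination of distinct functions (\ref{terms}) is
$O(|y|^\sigma)$, then all its terms with $\Re\lambda>\sigma$ have
coefficient zero. To see this, first isolate one $\chi$ by averaging
over $\cO_K^\times$. The generating series of the values at
$y=\varpi^{-m}$ is then a rational function with a pole at
$q^{-\lambda}$ for each $\lambda$ that occurs, and it converges on
the open disc of radius $q^{-\sigma}$.

\begin{lem}\label{compare}
In the situation of Proposition \ref{igusa}, suppose that
$$
E_{f,K,\varphi}(y)=\sum_j|y|^{\sigma_j}\theta_j(y)+O(|y|^\sigma)
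$$
for $|y|\to\infty$. Here the $\sigma_j$ are finitely many distinct
real numbers bigger than $\sigma$, and the $\theta_j$ are functions
on the finite group $K^\times/K^{\times N}$. Then $\sigma_j$ is the
real part of a nontrivial pole of some $Z_{f,K,\varphi}(s,\chi)$ if
and only if $\theta_j\neq0$. If $\theta_j$ has nonzero mean, then
$\sigma_j$ is a pole of $Z_{f,K,\varphi}(s,\chi_\triv)$.
\end{lem}

\begin{proof}
Expand the $\theta_j$ in characters of $K^\times/K^{\times N}$. Each
such character has the form $\chi(\ac\,y)|y|^{i\tau}$ with $\tau$
real. Now compare coefficients with Proposition \ref{igusa}, using
the preceding observation.
\end{proof}

\section{Matrices with given characteristic polynomial}

This section collects known facts in the form in which we need them.
Let $K$ be a $p$-adic field, let $r\geq2$, and put
$$
D:=r(r-1)/2.
$$
For $a\in K^r$ and $t\in K$, write
$$
g_a(\lambda):=\lambda^r+a_1\lambda^{r-1}+\cdots+a_r,\qquad
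t\cdot a:=(ta_1,t^2a_2,\ldots,t^ra_r).
$$
Define $c:M_r(K)\to K^r$ by $\det(\lambda-X)=g_{c(X)}(\lambda)$, so
that $c(tX)=t\cdot c(X)$. Let $R\subset K^r$ be the set where the
discriminant of $g_a$ is nonzero.

For a Schwartz-Bruhat function $\varphi$ on $M_r(K)$, the image of
$\varphi\,|dX|$ under $c$ has a locally constant density $V_\varphi$
on $R$. The complements of $R$ and of $c^{-1}(R)$ have measure zero.
Let $\gamma$ be a matrix with $c(\gamma)=a\in R$, and let $H$ be its
centralizer in $G={\rm GL}_r(K)$. Weyl's integration formula gives
\begin{equation}\label{weyl}
V_\varphi(a)=\kappa_H\,|{\rm disc}\,g_a|^{1/2}
\int_{H\backslash G}\varphi(h^{-1}\gamma h)\,dh,
\end{equation}
where $\kappa_H>0$ depends only on $H$ and on the choice of measures.
Thus $V_\varphi$ is the normalized orbital integral of $\varphi$.

For each of the finitely many nilpotent $G$-orbits $O$ in $M_r(K)$,
let $\mu_O$ be its orbital integral, with
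$\mu_{\{0\}}(\varphi)=\varphi(0)$. The distributions $\mu_O$ are
linearly independent, and $\dim O$ is an even integer between $0$ and
$2D$.

\begin{prop}[Shalika \cite{Sh}, Harish-Chandra \cite{HC}; see
\cite{Ko}, section 17]\label{germs}
Each $V_\varphi$ is bounded on $R$. There are locally constant
functions $\Gamma_O$ on $R$, independent of $\varphi$, with
$$
\Gamma_O(t\cdot a)=|t|^{D-\frac12\dim O}\,\Gamma_O(a)
\qquad(t\in K^\times),
$$
such that
$$
V_\varphi(a)=\sum_O\Gamma_O(a)\,\mu_O(\varphi)
$$
for all $a\in R$ in a neighborhood of $0$ which depends on $\varphi$.
\end{prop}

For general groups, the homogeneity is stated only when $t$ is a
square. Here it holds for all $t$. Indeed, $tO=O$, so scaling by $t$
multiplies $\mu_O$ by a positive constant, and that constant is
determined by its square.

Write $\Gamma$ for $\Gamma_{\{0\}}$. For fixed $a\in R$ and small
$t\neq0$, the Proposition shows that $V_\varphi(t\cdot a)$ is a
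polynomial in $|t|$ of degree at most $D$. The coefficient of $|t|^D$
is $\Gamma(a)\varphi(0)$.

\begin{lem}[\cite{Ho}, \cite{HC}, \cite{Ro}]\label{elliptic}
For $a\in R$, one has $\Gamma(a)\neq0$ if and only if $g_a$ is
irreducible over $K$.
\end{lem}

\begin{proof}
We recall the argument; its second half is Rogawski's.

Suppose that $g_a=g_{a'}g_{a''}$ with factors of degrees $r',r''>0$.
By parabolic descent (\cite{Ko}, section 13), the normalized orbital
integrals of $\varphi$ at block diagonal matrices are the normalized
orbital integrals of a Schwartz-Bruhat function on
$M_{r'}(K)\times M_{r''}(K)$. Hence $V_\varphi(t\cdot a)$ is a finite
sum of products $V_{\varphi'}(t\cdot a')V_{\varphi''}(t\cdot a'')$.
For small $t$ its degree in $|t|$ is therefore at most
$\binom{r'}2+\binom{r''}2$, which is less than $D$. So $\Gamma(a)=0$.

Now suppose that $g_a$ is irreducible, and take $\gamma$ with
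$c(\gamma)=a$. Then $K[\gamma]$ is a field and $H/K^\times$ is
compact. Consider the building of ${\rm PGL}_r(K)$, whose vertices
are the homothety classes of lattices $\Lambda\subset K^r$. For small
$t\neq0$, the determinant of $1+t\gamma$ is a unit. The fixed set of
$1+t\gamma$ is then the subcomplex spanned by the $\Lambda$ with
$t\gamma\Lambda\subset\Lambda$. These lattices are the fractional
ideals of the order $\cO_K[t\gamma]$ in $K[\gamma]$, so the
subcomplex is nonempty and finite. Being the fixed set of an
isometry, it is convex, and so its Euler characteristic is $1$.

For a simplex $\sigma$, let $\mathbf 1_\sigma$ be the characteristic
function of the order of matrices which preserve all lattices of
$\sigma$. Let $m_\sigma$ be the volume of the stabilizer of $\sigma$
in $G/K^\times$. Put
$$
\varphi:=\sum_\sigma(-1)^{\dim\sigma}m_\sigma^{-1}\mathbf 1_\sigma,
$$
where $\sigma$ runs over representatives of the finitely many
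$G$-orbits of simplices. The integral of
$m_\sigma^{-1}\mathbf 1_\sigma(h^{-1}t\gamma h)$ over
$h\in G/K^\times$ counts the simplices of the fixed subcomplex in the
orbit of $\sigma$. Therefore
$$
\int_{G/K^\times}\varphi(h^{-1}t\gamma h)\,dh=1
$$
for all small $t\neq0$. By (\ref{weyl}), $V_\varphi(t\cdot a)$ is a
positive constant times $|t|^D$. Hence $\Gamma(a)\neq0$.
\end{proof}

\section{A pole which detects irreducibility}

Let $u=(u_1,\ldots,u_k)$ be variables, with $k\geq0$, and let
$a(u)=(a_1(u),\ldots,a_r(u))$ be a tuple of polynomials over $\ZZ$.
Suppose that the discriminant $\Delta(u)$ of $g_{a(u)}$ is not the
zero polynomial. Choose an integer
$$
N>r(D+1).
$$
If $k>0$, put $e:=r+1$ and define a polynomial in the variables
$X,t,u,w,z$ by
\begin{equation}\label{deff}
f:=z_0t^N+\sum_{i=1}^rz_i\big(c_i(X)-a_i(u)t^i\big)
+z_{r+1}\big(w\Delta(u)-1\big).
\end{equation}
If $k=0$, put $e:=r$, and omit the last term and the variables $w$
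and $z_{r+1}$. In both cases put
$$
s_0:=-e-\frac{D+1}{N}.
$$

\begin{theorem}\label{detect}
Let $K$ be any $p$-adic field. Then $s_0\in\cP(f,K)$ if and only if
$g_{a(u)}$ is irreducible over $K$ for some $u\in K^k$. When this
holds, there is $\varphi$ such that $s_0$ is a pole of
$Z_{f,K,\varphi}(s,\chi_\triv)$ and $\alpha_{f,K,\varphi}=s_0$. If
moreover $k=0$, then $s_0$ is a pole of
$Z_{f,K,\varphi_\triv}(s,\chi_\triv)$.
\end{theorem}

\begin{proof}
Since $f$ is homogeneous of degree one in $z$, it vanishes at all its
critical points. So Lemma \ref{compare} is available for every
$\varphi$. We write out the case $k>0$. For $k=0$, delete $u$, $w$
and $\xi'$ throughout and take $\rho=1$.

Every Schwartz-Bruhat function is a finite sum of products
$$
\varphi=\varphi_1(X)\varphi_2(t)\varphi_3(u,w)\varphi_4(z).
$$
Fix such a product and write $E$ for $E_{f,K,\varphi}$. Let $\Psi$ be
the Fourier transform of $\varphi_4$, and choose $C$ such that $\Psi$
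is supported in the ball of radius $C$. Integration over $z$ shows
that $E(y)$ is the integral over $X,t,u,w$ of
$$
\varphi_1(X)\varphi_2(t)\varphi_3(u,w)\,
\Psi\big(yt^N,\ y(c(X)-t\cdot a(u)),\ y(w\Delta(u)-1)\big).
$$
Push forward under $c$ and substitute
$$
c(X)=t\cdot a(u)+\xi/y,\qquad w=(1+\xi'/y)/\Delta(u),
$$
with $\xi\in K^r$ and $\xi'\in K$. On the support of the integrand
one has $|t|^N\leq C/|y|$ and $|\xi|,|\xi'|\leq C$. For big $|y|$ we
may thus replace $\varphi_2(t)$ by $\varphi_2(0)$, and
$\varphi_3(u,w)$ by $\varphi_3(u,1/\Delta(u))$. The function
$$
\rho(u):=\varphi_3(u,1/\Delta(u))\,|\Delta(u)|^{-1}
$$
is locally constant, with compact support inside $\{\Delta\neq0\}$.
For big $|y|$ we obtain
\begin{multline}\label{E1}
|y|^eE(y)=\varphi_2(0)\int\rho(u)\,\Psi(yt^N,\xi,\xi')\\
\times V_{\varphi_1}\big(t\cdot a(u)+\xi/y\big)\,
|du\,dt\,d\xi\,d\xi'|.
\end{multline}

The image under $a$ of the support of $\rho$ is a compact subset of
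$R$. Choose $\varepsilon>0$ such that, for all $b$ in this image and
all $\eta$ with $|\eta|\leq\varepsilon$, the point $b+\eta$ lies in
$R$ and $\Gamma_O(b+\eta)=\Gamma_O(b)$ for each $O$. For $t\neq0$ we
have
$$
t\cdot a(u)+\xi/y=t\cdot(a(u)+\eta),\qquad \eta_i=\xi_i/(yt^i).
$$
Suppose that $|t|^r\geq C/(\varepsilon|y|)$. For big $|y|$ one has
$|t|\leq1$ on the support of the integrand, and hence
$|\eta|\leq\varepsilon$. Moreover, $t\cdot(a(u)+\eta)$ tends to $0$
uniformly on that support when $|y|\to\infty$. Proposition
\ref{germs} then yields
\begin{equation}\label{V}
V_{\varphi_1}\big(t\cdot a(u)+\xi/y\big)=\sum_{j=0}^DA_j(u)|t|^j,
\end{equation}
where
$$
A_j(u):=\sum_{\dim O=2(D-j)}\Gamma_O(a(u))\,\mu_O(\varphi_1).
$$
The remaining $t$, those with $|t|^r<C/(\varepsilon|y|)$, form a set
of measure $O(|y|^{-1/r})$. On that set both sides of (\ref{V}) are
bounded independently of $y$, again by Proposition \ref{germs}.
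Inserting (\ref{V}) in (\ref{E1}) for all $t$ therefore gives
$$
|y|^eE(y)=\sum_{j=0}^DB_j\,I_j(y)+O(|y|^{-1/r}),
$$
where
$$
B_j:=\varphi_2(0)\int\rho(u)A_j(u)\,|du|,\qquad
I_j(y):=\int\Psi(yt^N,\xi,\xi')\,|t|^j\,|dt\,d\xi\,d\xi'|.
$$
Rescaling $t$ shows that $I_j(\tau^Ny)=|\tau|^{-j-1}I_j(y)$ for
$\tau\in K^\times$. Thus $\theta_j(y):=B_j|y|^{(j+1)/N}I_j(y)$ is a
function on $K^\times/K^{\times N}$, and
\begin{equation}\label{E2}
E(y)=\sum_{j=0}^D|y|^{-e-(j+1)/N}\,\theta_j(y)+O(|y|^{-e-1/r}).
\end{equation}
By the choice of $N$, all exponents in the sum are bigger than
$-e-1/r$. The exponent for $j=D$ is $s_0$, and
\begin{equation}\label{BD}
B_D=\varphi_1(0)\varphi_2(0)\int\rho(u)\,\Gamma(a(u))\,|du|.
\end{equation}

Suppose that no $g_{a(u)}$ is irreducible over $K$. Then $B_D=0$ by
Lemma \ref{elliptic}. By linearity, every Schwartz-Bruhat function
has an expansion (\ref{E2}) with $\theta_D=0$. Since $s_0\neq-1$, any
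pole with real part $s_0$ would be nontrivial. Hence
$s_0\notin\cP(f,K)$ by Lemma \ref{compare}.

Suppose on the contrary that $g_{a(u_0)}$ is irreducible. Then
$\Delta(u_0)\neq0$, and $\Gamma(a(u))$ is a nonzero constant near
$u_0$. Let $\varphi_3$ be the characteristic function of a small ball
around $(u_0,1/\Delta(u_0))$. Let $\varphi_2$ and $\varphi_4$ be the
characteristic functions of $\cO_K$ and $\cO_K^{e+1}$, and take any
$\varphi_1$ with $\varphi_1(0)=1$. Then $B_D\neq0$ by (\ref{BD}).
Also $\Psi=\varphi_4$, so $I_D$ is positive. Thus $\theta_D$ has
nonzero mean, and $s_0$ is a pole of $Z_{f,K,\varphi}(s,\chi_\triv)$
by Lemma \ref{compare}. When $k=0$ these choices include
$\varphi=\varphi_\triv$.

Finally, since the $\mu_O$ are linearly independent, we can choose
$\varphi_1$ such that in addition $\mu_O(\varphi_1)=0$ for all
$O\neq\{0\}$. Then $\theta_j=0$ for $j<D$, and (\ref{E2}) gives
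$\alpha_{f,K,\varphi}=s_0$.
\end{proof}

\section{Wild poles}

\begin{proof}[Proof of Theorem \ref{small}]
Apply Theorem \ref{detect} with $k=0$, $r=4$, $g_a=\lambda^4+1$ and
$N=29$. Here $D=6$, so $N>r(D+1)=28$ and $s_0=-4-7/29$. The
polynomial $(\lambda+1)^4+1$ is Eisenstein at $2$, so $g_a$ is
irreducible over $\QQ_2$. If $q$ is odd, then $8$ divides $q^2-1$.
The roots of $g_a$ then lie in the unramified quadratic extension of
$K$, so $g_a$ is reducible over $K$.
\end{proof}

The pole just found disappears over $\QQ_2(\sqrt{-1})$. To keep a
pole over all extensions we let the polynomial $g_a$ move, and use
the following fact.

\begin{lem}\label{fields}
Let $p$ be a prime and let $K$ be a finite extension of $\QQ_\ell$.
There exist three extensions of $K$ of degree at most $p$, inside an
algebraic closure, whose compositum has degree $p^3$ if and only if
$\ell=p$.
\end{lem}

\begin{proof}
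Each of three such extensions must have degree exactly $p$.

Let $\ell\neq p$. An extension of degree $p$ is then either
unramified, or generated by a $p$-th root of $\epsilon\varpi$ for
some unit $\epsilon$. Let $K'$ be the unramified extension of $K$ of
degree $p(p-1)$. It contains the $p$-th roots of unity and the $p$-th
roots of all units of $K$. Hence every extension of $K$ of degree $p$
lies in $K'(\varpi^{1/p})$, which has degree $p^2(p-1)<p^3$.

Let $\ell=p$. If $K$ contains a primitive $p$-th root of unity
$\zeta$, then $K^\times/K^{\times p}$ has order
$p^{[K:\QQ_p]+2}\geq p^3$, and Kummer theory provides the extensions.
Otherwise that group has order $p^{[K:\QQ_p]+1}\geq p^2$. By local
class field theory, $K$ then has a Galois extension $L$ with group
$(\ZZ/p\ZZ)^2$, which is the compositum of two extensions of degree
$p$. It remains to see that $\lambda^p-\varpi$ is irreducible over
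$L$. If it were not, it would have a root in $L$, because $p$ is
prime. This root would generate a Galois extension of $K$ of degree
$p$, which would contain $\zeta$. As $[K(\zeta):K]$ divides $p-1$, we
would get $\zeta\in K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be the tuple of the $k=3p$ coefficients of three generic
monic polynomials $P_1,P_2,P_3$ of degree $p$. Put $r=p^3$ and define
$a(u)$ by
$$
g_{a(u)}(\lambda)=\prod(\lambda-\omega_1-\omega_2-\omega_3),
$$
where each $\omega_i$ runs over the roots of $P_i$. By symmetry, the
$a_i(u)$ are polynomials over $\ZZ$. Their discriminant $\Delta$ is
nonzero, since the $p^3$ sums are distinct when the roots are
independent variables.

If $g_{a(u)}$ is irreducible over $K$ for some $u\in K^k$, then
$K(\omega_1,\omega_2,\omega_3)$ has degree $p^3$. Conversely, suppose
that three extensions $K(\omega_i)$ of degree $p$ have a compositum
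of degree $p^3$. By the primitive element theorem we can multiply the
$\omega_i$ by elements of $K^\times$ in such a way that their sum
generates the compositum. Their minimal polynomials then give a point
$u$ for which $g_{a(u)}$ is irreducible.

By Lemma \ref{fields}, some $g_{a(u)}$ is thus irreducible over $K$
if and only if $K$ has residue characteristic $p$. Now apply Theorem
\ref{detect}, for instance with $N=r^3$.
\end{proof}

\section{Estimation of the $K$-oscillation index}

The next result is the inequality proposed in \cite{Cl}, Remark 5.2.
The proof keeps the strategy of Theorems 2.2 and 5.1 of that paper.
We apply it on one residue class, and take the slice by means of a
resolution which is smooth over the parameters.

\begin{theorem}\label{lower}
Let $f$ be a nonconstant polynomial in $n$ variables over a number
field $F$. There exists $M$ such that
$$
\frac{-n+\delta_f(K)}{2}\leq\alpha_{f,K}
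$$
for each $p$-adic field $K$ containing $F$ with residue
characteristic $>M$.
\end{theorem}

\begin{proof}
Partition the locus $\grad f=0$ into finitely many smooth irreducible
locally closed subvarieties over $F$. The number $\delta_f(K)$ is at
most the biggest dimension of a piece which has a $K$-point. So it is
enough to fix one piece $W$, of dimension $d<n$, and to show that
$\alpha_{f,K}\geq(-n+d)/2$ whenever $W(K)\neq\emptyset$ and the
residue characteristic is big.

Let $F'$ be the algebraic closure of $F$ in the function field of
$W$. Since $W$ is normal, it is a geometrically irreducible variety
over $F'$, and a $K$-point of $W$ yields an embedding of $F'$ in $K$.
We may thus assume that $F=F'$. The function $f$ is constant on $W$.
Subtracting this constant does not change $|E_{f,K,\varphi}|$, so we
assume that $f=0$ on $W$.

Order the coordinates as $x=(b,x')\in\AA^d\times\AA^{n-d}$ in such a
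way that $W$ dominates $\AA^d$, and put $f_b(x')=f(b,x')$. Let
$Y\to\AA^n$ be an embedded resolution of $f=0$, with components $E_i$
and numerical data $(N_i,\nu_i)$. By generic smoothness, $Y$ and all
intersections of the $E_i$ are smooth over some dense open
$U\subset\AA^d$. Spread these data out over a localization of the
ring of integers of $F$. For big residue characteristic, $Y$ then has
good reduction. For each $b\in U(\cO_K)$, the fiber $Y_b$ is an
embedded resolution of $f_b=0$ with good reduction, and its
components inherit their numerical data from the $E_i$.

By the Lang-Weil estimates and Hensel's Lemma there is, for big
residue characteristic, a point $x_0=(b_0,x_0')$ of $W(\cO_K)$ with
$b_0\in U(\cO_K)$. Let $\varphi$ and $\varphi'$ be the characteristic
functions of the residue classes of $x_0$ and $x_0'$. Let $n_I$ be
the number of points over the residue field, in the reduction of $Y$,
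which lie above the reduction of $x_0$ and on exactly the $E_i$ with
$i\in I$. Put $T=q^{-s}$. Denef's formula (\cite{De}, Theorem 3.1),
applied to both $f$ and $f_{b_0}$, gives
\begin{align}
Z_{f,K,\varphi}(s,\chi_\triv)
&=q^{-n}\sum_In_I\prod_{i\in I}
\frac{(q-1)q^{-\nu_i}T^{N_i}}{1-q^{-\nu_i}T^{N_i}}\label{denef}\\
&=q^{-d}\,Z_{f_{b_0},K,\varphi'}(s,\chi_\triv).\nonumber
\end{align}

This rational function of $T$ is nonzero and has degree at most $0$.
It vanishes to order at least $2$ at $T=0$, because $f$ and $\grad f$
vanish at $x_0$, so that $v(f)\geq2$ on the support of $\varphi$.
Hence it is not of the form $(A+BT)/(q-T)$. It therefore has a
nontrivial pole $s_1$.

If $n-d\geq2$, we use the theorem of Segers \cite{Se} that Igusa's
zeta function in $m\geq2$ variables has no pole with real part less
than $-m/2$. Applied to $f_{b_0}$, it gives $\Re s_1\geq(-n+d)/2$. If
$n-d=1$, the fibers of $Y$ over $U$ are affine lines. The sum in
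(\ref{denef}) then has a single term, with $I=\{i\}$ and $\nu_i=1$.
The vanishing at $T=0$ forces $N_i\geq2$, so
$\Re s_1=-1/N_i\geq-1/2$.

Finally, $f$ has finitely many critical values, and the nonzero ones
are units when the residue characteristic is big. So Proposition
\ref{igusa} applies to $\varphi$, and
$\alpha_{f,K}\geq\alpha_{f,K,\varphi}\geq\Re s_1$.
\end{proof}

The classical anisotropic diagonal forms show that no prime can be
admitted in Theorem \ref{lower} for all $f$ at once.

\begin{prop}\label{fail}
Let $d>p$ be primes and put $f=\sum_{i=0}^{d-1}p^ix_i^d$. Then
$\delta_f(\QQ_p)=0$ and $\alpha_{f,\QQ_p}=-\infty$.
\end{prop}

\begin{proof}
The origin is the only critical point. The nonzero terms of $f(x)$
have distinct valuations modulo $d$, so
$v(f(x))=\min_i(i+d\,v(x_i))$. For $j\geq0$, the set where
$v(f)\geq j$ is thus a sublattice of $\ZZ_p^d$. Its volume is
$p^{-j}$, since $\sum_i\lceil(j-i)/d\rceil=j$.

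Multiplying $x$ by a unit multiplies $f(x)$ by the $d$-th power of
that unit, and every element of $\ZZ_p^\times$ is such a power. So
the image of $\varphi_\triv\,|dx|$ under $f$ is invariant under
$\ZZ_p^\times$ and gives mass $p^{-j}$ to $p^j\ZZ_p$. It is therefore
the Haar measure of $\ZZ_p$, and $E_{f,\QQ_p,\varphi_\triv}(y)=0$ for
$|y|>1$.

For any $\varphi$, the map $f$ is a submersion on the support of
$\varphi-\varphi(0)\varphi_\triv$. Hence $E_{f,\QQ_p,\varphi}(y)=0$
for big $|y|$.
\end{proof}

\section{The conjectures at bad primes revisited}\label{srev}

By Denef and Loeser (\cite{DL}, Th\'eor\`eme 2.2), a pole of the
topological zeta function of $f$ is a pole over suitable unramified
extensions of almost all $\QQ_\ell$. So the numbers $s_0$ of Theorems
\ref{main} and \ref{small} are not poles of the topological zeta
function either. A proof of the monodromy conjecture for all $p$-adic
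fields must account for poles which are seen neither topologically
nor at any good prime.

Our examples do not contradict that conjecture. Consider a complex
point where $X$ is regular nilpotent, $t=0$ and $w\Delta(u)=1$. Near
it, the polynomial (\ref{deff}) takes the form
$z_0t^N+\sum_{i=1}^ez_i\xi_i$ in suitable coordinates. By the
Thom-Sebastiani theorem, each $N$-th root of unity other than $1$ is
a monodromy eigenvalue at the points with $z_0\neq0$ and
$t=z_i=\xi_i=0$ for $i\geq1$. This includes $\exp(2\pi is_0)$.

Nor is $s_0$ the biggest nontrivial pole. The map $c$ is a submersion
at regular nilpotent matrices, so $\theta_0$ in (\ref{E2}) is nonzero
for suitable $\varphi$. Hence $\alpha_{f,K}=-e-1/N$ for every $K$.
Cluckers (\cite{Cl}, Corollary 3.4) showed that
$\alpha_{f,K}\leq\alpha_f$ in big residue characteristic. We have not
been able to decide whether this holds for all $f$ and all $p$-adic
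fields $K$. Theorem \ref{main} shows that it cannot be deduced from
an inclusion between sets of poles.

\end{document}
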